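\documentclass[12pt, a4paper, leqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}

\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A global formula for solutions of linear equations\\
on real algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kucharz and Kurdyka on continuous
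and continuous rational solutions of linear equations on nonsingular real
algebraic surfaces. One formula, the orthogonal projection of a polynomial
map, produces both kinds of solution on the whole surface.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $f_1, \ldots, f_r$ and $\varphi$ be continuous functions on $\R^n$.
Fefferman and Koll\'ar \cite{FK} ask when the equation
\begin{equation*}
f_1 y_1 + \cdots + f_r y_r = \varphi
\end{equation*}
has a continuous solution, and how much of the regularity of the data a
solution can inherit. The question has its origin in the continuous
closure of complex polynomial ideals \cite{Br, EH, Ko}; see \cite{Ku} for a
survey of the real case.

Kucharz and Kurdyka \cite{KK} found the answer for continuous rational
coefficients on a nonsingular real algebraic surface. The purpose of this
note is to prove their results, in full, by a simpler argument.

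\begin{convention}
Functions take values in $\R$. Real algebraic varieties are affine in the
sense of \cite{BCR}, as they are in \cite{KK}, so we view them as algebraic
subsets of $\R^n$. Topological terms without the word ``Zariski'' refer to
the Euclidean topology.
\end{convention}

\begin{notation}
The common zero set of $f_1, \ldots, f_r$ is denoted by
$Z(f_1, \ldots, f_r)$. We write $v \cdot w$ and $|v|$ for the standard
inner product and norm.
\end{notation}

The criterion for solvability is the \emph{pointwise test} (PT) of
\cite{FK}. Of its equivalent forms we need only the following one
\cite[Def.~1.3(a)]{KK}.

\begin{definition}
Let $f_1, \ldots, f_r, \varphi$ be continuous functions on a metric space
$X$, and put $f = (f_1, \ldots, f_r)$. Then $\varphi$ \emph{satisfies the
PT for the $f_i$} if to each $p \in X$ there corresponds a map
$\psi^{(p)} \colon X \to \R^r$, continuous at $p$, with
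$\varphi = \psi^{(p)} \cdot f$ on $X$.
\end{definition}

A \emph{continuous rational} function on a real algebraic variety $X$ is a
continuous function $g$ whose restriction to some Zariski open, Zariski
dense subset is regular. The complement of the largest Zariski open set on
which $g$ is regular is denoted by $P(g)$.

The two theorems below are \cite[Thms.~1.5 and~1.6]{KK}. We prove the first
in Section~\ref{sec:2}.

\begin{theorem}[Kucharz--Kurdyka]\label{th-cont}
Suppose that $f_1, \ldots, f_r$ are continuous rational functions on a
nonsingular real algebraic surface $X$, and that $\varphi \colon X \to \R$
is continuous. Then these conditions are equivalent:
\begin{conditions}
\item There are continuous functions $\varphi_1, \ldots, \varphi_r$ on $X$
with $\varphi = \varphi_1 f_1 + \cdots + \varphi_r f_r$.
\item The PT for the $f_i$ is satisfied by $\varphi$.
\end{conditions}
\end{theorem}

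In Section~\ref{sec:3} we check that the very same solution gives the
second.

\begin{theorem}[Kucharz--Kurdyka]\label{th-rat}
Suppose that $f_1, \ldots, f_r$ and $\varphi$ are continuous rational
functions on a nonsingular real algebraic surface $X$. Then these
conditions are equivalent:
\begin{conditions}
\item There are continuous rational functions
$\varphi_1, \ldots, \varphi_r$ on $X$ with
$\varphi = \varphi_1 f_1 + \cdots + \varphi_r f_r$.
\item The PT for the $f_i$ is satisfied by $\varphi$.
\end{conditions}
When they hold, one can require in {\normalfont(a)} that each
$P(\varphi_i)$ be a finite subset of
\begin{equation*}
Z(f_1, \ldots, f_r) \cup P(f_1) \cup \ldots \cup P(f_r) \cup P(\varphi).
\end{equation*}
\end{theorem}

Since the theorems share condition (b), they yield \cite[Cor.~1.7]{KK}.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{th-rat}, the equation
$f_1 y_1 + \cdots + f_r y_r = \varphi$ is solvable in continuous rational
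functions exactly when it is solvable in continuous functions.
\end{corollary}

The restriction to surfaces is essential. On $\R^3$, polynomial
counterexamples to Theorem~\ref{th-cont} and Corollary~\ref{cor} are due,
respectively, to Hochster \cite[p.~236]{FK} and to Koll\'ar and Nowak
\cite[Example~6]{KN}.

The proof in \cite{KK}, which is the only earlier proof of
Theorem~\ref{th-rat} known to us, is local and runs through eight lemmas.
Near each point, the common factor of the $f_i$ is removed by unique
factorization, and the PT is transferred to the reduced equation, which is
then solved. The local solutions are glued by a partition of unity for
Theorem~\ref{th-cont}. For Theorem~\ref{th-rat} they are extended to
complements of finite sets and glued by means of the \L{}ojasiewicz
inequality.

None of these steps occurs here. The orthogonal projection onto the line
spanned by $f$ is a bounded rational matrix. It therefore extends
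continuously to the complement of a finite set $S$, even if $f$ vanishes
along curves. We take one polynomial map $c$ with $c(p) = \psi^{(p)}(p)$
for all $p \in S$ and project $c(x)$ onto the hyperplane of solutions
at~$x$. The result is already a global solution.

The ingredients have precedents. With constant $c$, formula
\eqref{eq-sol} below is the local solution of \cite[Lemma~2.4]{KK}, and it
appears earlier in the discussion of the PT in \cite[Sec.~1]{FK}.
Prescribing a solution on $Z(f_1, \ldots, f_r)$, extending it, and adding
the shortest correction is the method applied to Hochster's equation in
\cite[Sec.~3]{FK}. Malagutti \cite{Ma}, seeking semialgebraic solutions on
compact sets, extends a section from the locus where the projections are
discontinuous and projects it onto the stable Glaeser refinement. Our only
lemma is the surface case of \cite[Lemma~3.6]{KK}; we prove it directly,
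by the usual valuation argument (cf.\ \cite[proof of Prop.~8]{KN}). What
this note adds is that interpolation on $S$ suffices, because the single
identity \eqref{eq-key} then derives continuity at every point from the PT.

We end the introduction with a variant of \cite[Example~1.8]{KK} that
illustrates the construction.

\begin{example}
On $\R^2$, put $u = x(x-1)$, $f = (yu^3, y^4)$, and
$\varphi = xyu^3 + u^2y^3$. Although $f$ vanishes on the whole $x$-axis,
it is proportional to $(u^3, y^3)$, so we can take $S = \{(0,0), (1,0)\}$.
With $c(x,y) = (x,0)$, formula \eqref{eq-sol} gives
\begin{equation*}
\Phi(x,y) = (x,0) + \frac{u^2y^2}{u^6+y^6}\,(u^3, y^3).
\end{equation*}
The last term tends to $0$ at both points of $S$. Thus $\Phi$ extends to a
continuous rational solution on $\R^2$ that agrees with $c$ on $S$.
\end{example}

\section{Continuous solutions}\label{sec:2}

The irreducible components of a nonsingular surface are pairwise disjoint
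and can be treated one at a time. From now on, $X \subset \R^n$ is
therefore an irreducible nonsingular real algebraic surface, with field of
rational functions $\R(X)$. We use two textbook facts.
\begin{enumerate}[label=(\roman*)]
\item Every nonempty Zariski open subset of $X$ is dense. Indeed, $X$ is a
$2$-manifold and its proper algebraic subsets have dimension at most $1$
\cite[Secs.~2.8, 3.3]{BCR}.
\item If $C \subset X$ is an irreducible algebraic curve, then
\begin{equation*}
\OO_{X,C} = \{ a/b \mid a, b \textrm{ polynomial functions on } X, \
b|_C \not\equiv 0 \}
\end{equation*}
is a discrete valuation ring of $\R(X)$. Indeed, it is a one-dimensional
localization of a regular local ring \cite[Thms.~11.2, 19.3]{Mat}.
\end{enumerate}

\begin{lemma}\label{lem}
Let $g$ be a regular function on a nonempty Zariski open set
$U \subset X$. Assume that each point of $X$ has a neighborhood $V$ such
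that $g$ is bounded on $V \cap U$. Then $g$ extends to a regular function
on $X \setminus S$ for some finite set $S \subset X \setminus U$.
\end{lemma}

\begin{proof}
Let $S \subset X \setminus U$ be the algebraic set of points at which
$g \in \R(X)$ is not regular. If $S$ is infinite, it contains an
irreducible curve $C$, and $g \notin \OO_{X,C}$. By (ii), $1/g$ lies in the
maximal ideal of $\OO_{X,C}$. Hence $b = ag$ on $U$, where $a$, $b$ are
polynomial functions, $a|_C \equiv 0$, and $b(p) \neq 0$ for some
$p \in C$. By (i), we can let $x \in U$ tend to $p$. Since $g$ is bounded
near $p$, we obtain $b(p) = \lim a(x)g(x) = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-cont}]
A continuous solution can serve as $\psi^{(p)}$ for every $p$, so (a)
implies~(b). Assume (b), and choose for each $p \in X$ a map $\psi^{(p)}$,
continuous at $p$, with $\varphi = \psi^{(p)} \cdot f$. If $f \equiv 0$,
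then $\varphi \equiv 0$ and we take $\varphi_i = 0$. Otherwise, consider
\begin{equation*}
U \coloneqq X \setminus
\bigl( Z(f_1, \ldots, f_r) \cup P(f_1) \cup \ldots \cup P(f_r) \bigr).
\end{equation*}
This set is Zariski open, since $f$ is regular on
$X \setminus \bigcup_i P(f_i)$. It is nonempty, since $f$ cannot vanish
identically on that dense set. By (i), $U$ is dense in $X$.

For $x \in U$, let $\Pi(x)$ be the orthogonal projection of $\R^r$ onto the
line $\R f(x)$:
\begin{equation*}
\Pi(x)v = \frac{v \cdot f(x)}{|f(x)|^2}\, f(x).
\end{equation*}
Its matrix entries $f_i f_j / |f|^2$ are regular on $U$ and at most $1$ in
absolute value. By Lemma~\ref{lem}, $\Pi$ extends continuously to
$X \setminus S$ for some finite set $S \subset X \setminus U$. By
interpolation, there is a polynomial map $c \colon \R^n \to \R^r$ with
\begin{equation*}
c(p) = \psi^{(p)}(p) \quad \textrm{for all} \ p \in S.
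\end{equation*}
Define
\begin{equation}\label{eq-sol}
\Phi \coloneqq c + \frac{\varphi - c \cdot f}{|f|^2}\, f
\quad \textrm{on} \ U.
\end{equation}
Then $\Phi$ is continuous and $\Phi \cdot f = \varphi$ on $U$.

Let $p$ be any point of $X$. Substituting $\varphi = \psi^{(p)} \cdot f$
in \eqref{eq-sol} gives
\begin{equation}\label{eq-key}
\Phi(x) = c(x) + \Pi(x) \bigl( \psi^{(p)}(x) - c(x) \bigr)
\quad \textrm{for all} \ x \in U.
\end{equation}
It follows that $\Phi(x)$ has a limit in $\R^r$ as $x \in U$ tends to $p$.
Indeed, if $p \notin S$, then each of $c$, $\Pi$, $\psi^{(p)}$ has a limit
at $p$. If $p \in S$, then $\psi^{(p)}(x) - c(x) \to 0$ while $\Pi(x)$
stays bounded, so $\Phi(x) \to c(p)$.

A continuous map from a dense subset of $X$ to $\R^r$ that has a limit at
every point of $X$ extends continuously by these limits. Let
$(\varphi_1, \ldots, \varphi_r) \colon X \to \R^r$ be this extension
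of~$\Phi$. The equality $\varphi = \varphi_1 f_1 + \cdots + \varphi_r f_r$
holds on $U$, and hence on $X$.
\end{proof}

\section{Continuous rational solutions}\label{sec:3}

Formula \eqref{eq-sol} is rational in $\varphi$, $f$, and $c$, so no new
construction is needed.

\begin{proof}[Proof of Theorem~\ref{th-rat}]
As before, (a) implies (b), and the case $f \equiv 0$ is trivial. Assume
that (b) holds and $f \not\equiv 0$, and let $U$ and the $\varphi_i$ be as
in the preceding proof. By \eqref{eq-sol}, each $\varphi_i$ is regular on
the nonempty Zariski open set $U' \coloneqq U \setminus P(\varphi)$. It is
therefore continuous rational, which proves (a).

Being continuous on $X$, the function $\varphi_i$ is locally bounded. By
Lemma~\ref{lem}, $\varphi_i|_{U'}$ has a regular extension to
$X \setminus S_i$ for some finite set $S_i \subset X \setminus U'$. As $U'$
is dense, this extension coincides with $\varphi_i$ on $X \setminus S_i$.
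Hence $P(\varphi_i)$ is finite, and
\begin{equation*}
P(\varphi_i) \subset S_i \subset X \setminus U' =
Z(f_1, \ldots, f_r) \cup P(f_1) \cup \ldots \cup P(f_r) \cup P(\varphi),
\end{equation*}
as required.
\end{proof}

\begin{remark}
The argument also covers systems $Fy = \varphi$, where $F \not\equiv 0$ is
an $m \times r$ matrix of continuous rational functions and
$\varphi \colon X \to \R^m$ is continuous. Suppose that for every $p \in X$
the system has a solution $\psi^{(p)} \colon X \to \R^r$ that is continuous
at $p$. Let $G$ consist of rows of $F$ forming a basis of its row space
over $\R(X)$, and let $\gamma$ consist of the corresponding entries
of~$\varphi$. On the nonempty Zariski open set $U$ where $F$ is regular and
$G$ has full rank, put
\begin{equation*}
\Pi = G^{T}(GG^{T})^{-1}G, \qquad
\Phi = c + G^{T}(GG^{T})^{-1}(\gamma - Gc).
\end{equation*}
Here $\Pi$ is again an orthogonal projection, so $S$ and $c$ can be chosen
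as before, and \eqref{eq-key} still holds. At each point of $U$ the
matrices $F$ and $G$ have the same rank, and hence the same kernel. Thus
$G(\Phi - \psi^{(p)}) = 0$ gives $F\Phi = \varphi$ on $U$. Exactly as
above, $\Phi$ extends to a continuous solution on $X$. If the entries of
$\varphi$ are continuous rational, this solution is regular outside a
finite set.
\end{remark}

\end{document}
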